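\documentclass[reprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{On the generation of prescribed wormholes by an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Euclidean gas of virtual wormholes in a real external scalar field of arbitrary shape and strength. In the monopole approximation the suppression of wormholes, known from perturbation theory, is shown to hold exactly. It fails when all multipoles are retained: above a threshold a homogeneous field makes a rarefied gas dense. Moreover, for any finite set of separated wormholes we construct a smooth source which generates it with probability arbitrarily close to unity, whatever the vacuum weights are. Under mild conditions on the vacuum, the least action of a field which joins two given places is asymptotically $\ln (1/p_0)$, where $p_0$ is the vacuum probability of such a link.
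\end{abstract}

\maketitle

\section{Introduction}

Two facts prevent us from making a wormhole by classical means. A traversable throat needs matter which violates the null energy condition \cite{Vis}, and no choice of matter lets a regular causal spacetime change its topology \cite{Ger}. The spacetime foam picture \cite{foam} avoids both difficulties, since wormholes are then already present as vacuum fluctuations and only their probabilities have to be changed. Kirillov and Savelova proposed to do this with an external field \cite{KS12}.

In Ref.~\cite{SK14} the same authors found that the field acts in the wrong direction and lowers the density of virtual wormholes. Their argument keeps the monopole part of the scattering, assumes a homogeneous state, and treats topology fluctuations as Gaussian. They left inhomogeneous fields open, and suggested that a ``dual'' field might leave an excess of the desired wormholes.

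Inhomogeneous fields were considered in Ref.~\cite{KS15}, for a rarefied gas with monopole scattering and by expansion in the source. It was noticed there that, after continuation to Minkowski space, a time-like gradient raises the density. This corresponds to an imaginary Euclidean gradient, while here, as in Ref.~\cite{SK14}, all Euclidean sources are real. That a coherent structure can be formed in principle was argued again in Ref.~\cite{KS22}, and the vacuum distribution was studied in Ref.~\cite{KS24}. To our knowledge, no source has been shown to make a given wormhole probable in this model.

In the present paper we construct such sources, without expanding in the field or in the density. We first prove that the monopole obstruction is exact, so that within that approximation neither inhomogeneous nor dual fields produce any excess (statement A). We then show that the obstruction is an artefact of the approximation. The higher multipoles favour wormholes whose two mouths lie in matching fields. For this reason a strong homogeneous field fills space with wormholes (statement B). Our main results are that every prescribed finite set of wormholes can be generated (statement C), and a sharp estimate of the cost of one link (statement D).

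Several ingredients have been used before. Large sources can make a connected saddle point dominate the AdS path integral \cite{MS,Leu}; there one compares a few symmetric solutions, whereas we compare all configurations of a gas. The multipole expansion for a single short throat is known \cite{KS12,Kra}. Our bounds use the classical Dirichlet--Neumann bracketing \cite{CH}; for spectral problems on spaces with many small handles see Ref.~\cite{AP}. The monotonicity of the Gaussian determinant used in statement A is familiar from lattice gradient models \cite{Buc,Sel}.

\section{Green function with all multipoles}

We take the model of Ref.~\cite{SK14} with throats of one radius $a$, and put $a=1$. A wormhole $\xi=(R_+,R_-,\Lambda)$ is made by removing from $\mathbb{R}^4$ two unit balls (the mouths) with centres $R_\pm$ and identifying $R_++\Lambda n$ with $R_-+n$ for all $n\in S^3$. Here $\Lambda\in O(4)$; nothing changes if only one sign of $\det\Lambda$ is admitted. The parameters $(R_-,R_+,\Lambda^{-1})$ describe the same wormhole.

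A finite set $\omega$ of wormholes is called admissible if the centres of any two mouths are at least $2\lambda$ apart. The number $\lambda>1$ is fixed and may be arbitrarily close to unity. Each mouth then has its own collar $1<|x-R|<\lambda$. We denote the resulting space by $M_\omega$.

A source $J$ is specified by its flat-space field $u=G_0J$, $-\Delta u=J$, which has the finite action
\begin{equation}
S=\frac12 (JG_0J)=\frac12\int|\nabla u|^2d^4x .
\end{equation}
If a mouth overlaps the source, we move the charge from the removed ball to its surface in such a way that $u$ is unchanged outside. Equivalently, $J$ couples to $\hat\varphi$, the harmonic extension of $\varphi$ into the mouths. One may instead forbid overlaps altogether; the sources exhibited below work under both rules. The Green function on $M_\omega$ is defined by
\begin{equation}
W(\omega)=\frac12(JG_\omega J)=\max_\varphi\Big\{(J\hat\varphi)-\frac12\int_{M_\omega}|\nabla\varphi|^2\Big\},
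\label{W}
\end{equation}
where $\varphi$ decays at infinity and takes equal values at identified points. We need the difference $V(\omega)=W(\omega)-S$.

Let $(f,g)$ and $\|f\|$ be the scalar product and the norm in $L^2(S^3)$. Let $f_l$ be the component of $f$ in spherical harmonics of degree $l$, and put $Tf=\sum_l lf_l$. The harmonic extensions of $f_l$ to the inside and the outside of the sphere are $r^lf_l$ and $r^{-l-2}f_l$. Hence $(f,Tf)$ is the Dirichlet integral of the inner extension, and any decaying function $v$ with trace $f$ on some unit sphere obeys
\begin{equation}
\frac12\int|\nabla v|^2d^4x\ge (f,Tf)+\|f\|^2 .
\label{trace}
\end{equation}

Put $\varphi=u+\psi$ in (\ref{W}), and let $f$ and $g$ be the traces of $u$ and $\psi$ on the boundary of a mouth $\mathcal{B}$. Since $\hat\varphi$ is harmonic in $\mathcal B$, we have $\int_{\mathcal B}\nabla u\cdot\nabla\hat\varphi=(Tf,f+g)$ and
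\begin{equation*}
\frac12\int_{\mathcal B}|\nabla u|^2=\frac12(f,Tf)+Q,\qquad Q=\frac12\int_{\mathcal B}|\nabla(u-\hat u)|^2\ge0 .
\end{equation*}
Using $(J\hat\varphi)=\int\nabla u\cdot\nabla\hat\varphi$ we obtain the exact expression
\begin{equation}
V=\sum_{\rm mouths}\Big[\frac12(f,Tf)-Q\Big]+\max_\psi\Big\{\sum_{\rm mouths}(Tf,g)-\frac12\int_{M_\omega}|\nabla\psi|^2\Big\}.
\label{V}
\end{equation}
For a given wormhole write $f_+(n)=u(R_++\Lambda n)$, $f_-(n)=u(R_-+n)$ and $f_\pm=f^{\rm e}\pm f^{\rm o}$. The gluing condition says that $g_\pm=h\mp f^{\rm o}$ with an arbitrary function $h$.

Different wormholes are coupled only through the last integral in (\ref{V}). If we keep just its part over the collars, the maximum increases. If we require $\psi$ to vanish outside the collars, it decreases. The least Dirichlet integral over a collar with the inner trace $g$ is $(g,\mu g)=\sum_l\mu_l\|g_l\|^2$. Combining $r^l$ and $r^{-l-2}$, we find for a free (Neumann) and a fixed (Dirichlet) outer boundary
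\begin{equation}
\mu^{\rm N}_l=\frac{l(l+2)(1-s_l)}{l+(l+2)s_l},\qquad
\mu^{\rm D}_l=\frac{l+2+ls_l}{1-s_l},\qquad s_l=\lambda^{-2l-2}.
\label{mu}
\end{equation}
In both cases the contribution of one wormhole to the braces in (\ref{V}) becomes
\begin{equation*}
2(Tf^{\rm e},h)-2(f^{\rm o},Tf^{\rm o})-(h,\mu h)-(f^{\rm o},\mu f^{\rm o}).
\end{equation*}
Maximizing over $h$ gives, for every admissible set,
\begin{equation}
\sum_{\xi\in\omega}w^{\rm D}(\xi)\le V(\omega)\le\sum_{\xi\in\omega}w^{\rm N}(\xi),
\label{br}
\end{equation}
\begin{equation}
w=\sum_{l\ge0}\Big[\Big(l+\frac{l^2}{\mu_l}\Big)\|f^{\rm e}_l\|^2-(l+\mu_l)\|f^{\rm o}_l\|^2\Big]-Q_+-Q_- ,
\label{w}
\end{equation}
where $l^2/\mu_l$ is read as zero for $l=0$. These bounds are additive, although they include all multiple scattering. The monopole term of (\ref{w}) is never positive, but every higher multipole has a positive part.

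We shall use three consequences. First, $(f^{\rm e},Tf^{\rm e})-(f^{\rm o},Tf^{\rm o})=(f_+,Tf_-)$, while $\mu_l-l$ and $l^2/\mu_l-l$ are bounded in $l$. Therefore both $w^{\rm N}$ and $w^{\rm D}$ satisfy
\begin{equation}
\big|w-2(f_+,Tf_-)+Q_++Q_-\big|\le C_\lambda\big(\|f_+\|^2+\|f_-\|^2\big).
\label{short}
\end{equation}
Second, the inequality $\mu^{\rm N}_l\ge l$ is equivalent, for $l\geq1$, to $s_l\le1/(l+2)$. It holds for all $l$ when $\lambda^4\ge3$, so that
\begin{equation}
w^{\rm N}\le2(f_+,Tf_-)\qquad(\lambda^4\ge3).
\label{overlap}
\end{equation}

Third, let $\kappa=\sup_{l\ge1}l/\mu^{\rm N}_l$. This number is finite, and $\kappa=1$ when $\lambda^4\ge3$. Let $\omega\subset\omega'$, and extend a field on $M_{\omega'}$ harmonically into the mouths of $\omega'\setminus\omega$. This leaves $\hat\varphi$ unchanged. For each such mouth it adds at most $\kappa$ times the Dirichlet integral over the collar. Then (\ref{W}) gives
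\begin{equation}
0\le W(\omega')\le(1+\kappa)W(\omega),\qquad\text{in particular}\quad W(\omega')\le(1+\kappa)S .
\label{double}
\end{equation}

\section{Generating functional and the monopole approximation}

Let the centres of the mouths range over a bounded region $\Omega$. After integration over the scalar field the generating functional is
\begin{equation}
Z(J)=\int d\omega\,p(\omega)e^{W(\omega)},\qquad \int d\omega=\sum_N\frac1{N!}\int\prod_{i=1}^Nd\xi_i ,
\end{equation}
with $d\xi=d^4R_+d^4R_-d\Lambda$ and the normalized Haar measure $d\Lambda$. The weight $p$ contains the scalar determinant and the gravitational factor. The latter is not reliably known, so unless stated otherwise we assume only that $p$ is integrable and positive on admissible sets.

In the presence of the source the wormholes have the distribution $P_J=e^VP_0/\langle e^V\rangle_0$. If $V\le V_1$ outside an event $\mathcal A$ and $V\ge V_2$ on an event $\mathcal G$, then
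\begin{equation}
1-P_J(\mathcal A)\le e^{V_1-V_2}/P_0(\mathcal G).
\label{gap}
\end{equation}
We also use the conditional density of one wormhole given all the others,
\begin{equation}
\gamma_J(\xi|\omega)=\gamma_0(\xi|\omega)e^{W(\omega\cup\xi)-W(\omega)},\qquad\gamma_0(\xi|\omega)=\frac{p(\omega\cup\xi)}{p(\omega)} .
\label{gamma}
\end{equation}
The mean density is $\rho_J(\xi)=\langle\gamma_J(\xi|\omega)\rangle_J$, as is seen by singling out one of the $N$ integrations in $Z(J)$.

For the rest of this section we pass to the monopole approximation. The field then lives on $\mathbb R^4$, and a wormhole imposes only the condition $\ell_\xi\varphi=0$, where $\ell_\xi\varphi$ is the difference of the means of $\varphi$ over its two spheres. We impose it by a normalized Gaussian factor of arbitrarily small variance $\tau_0>0$. Adding one wormhole multiplies the scalar determinant factor by $(2\pi\tau)^{-1/2}$ and changes the Green function to
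\begin{equation}
G_{\omega\cup\xi}=G_\omega-\frac{(G_\omega\ell_\xi)\otimes(G_\omega\ell_\xi)}{\tau(\xi|\omega)},\qquad\tau(\xi|\omega)=\tau_0+(\ell_\xi G_\omega\ell_\xi).
\label{rank}
\end{equation}
For empty $\omega$ we have $\tau=\tau_0+(1-X^{-2})/2\pi^2$, where $X=R_+-R_-$. As $\tau_0\to0$ and $|X|\to\infty$ this reproduces the bias used in Ref.~\cite{SK14}. From (\ref{gamma}) and (\ref{rank}) we get, for any weight $p$,
\begin{equation}
\gamma_J(\xi|\omega)=\gamma_0(\xi|\omega)\exp\Big[-\frac{(\ell_\xi G_\omega J)^2}{2\tau(\xi|\omega)}\Big]\le\gamma_0(\xi|\omega).
\label{mono}
\end{equation}

More can be said for the gas in which $p$ is the product of the scalar determinant factor and integrable one-wormhole weights $z(\xi)$, the excluded volume between different wormholes being neglected. We call it the free monopole gas. Here $\gamma_0=z(\xi)(2\pi\tau)^{-1/2}$. By (\ref{rank}) the quadratic form $G_\omega$, and with it $\tau$, decreases as $\omega$ grows. Thus
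\begin{equation}
\gamma_J(\xi|\omega)\le\gamma_0(\xi|\omega')\qquad\text{whenever }\omega\subset\omega'.
\label{holley}
\end{equation}
We now apply the point-process form of the FKG--Holley--Preston inequality \cite{GK}. It states that if two finite point processes have positive densities with respect to a Poisson process, and their conditional densities obey (\ref{holley}), then $\langle\Phi\rangle_J\le\langle\Phi\rangle_0$ for every bounded increasing function $\Phi(\omega)$. Unbounded nonnegative $\Phi$ follow by monotone convergence. We arrive at the following statement.

\medskip\noindent\textbf{A.} \emph{In the monopole approximation every real source obeys $\rho_J(\xi)\le\sup_\omega\gamma_0(\xi|\omega)$. In the free monopole gas, at any density, $\langle\Phi\rangle_J\le\langle\Phi\rangle_0$ for every nonnegative increasing $\Phi$. In particular $\rho_J\le\rho_0$ almost everywhere, and $\langle G_\omega\rangle_J\ge\langle G_\omega\rangle_0$ as quadratic forms.}
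\medskip

The last inequality is the non-perturbative, inhomogeneous version of the positive shift of the bias found in Ref.~\cite{SK14}. The dual distribution proposed there has a positive part concentrated on the desired wormholes, and is therefore excluded. A field may remove the other wormholes, but it cannot make the desired ones more probable.

\section{Topology fluctuations in a homogeneous field}

We return to the exact Green function. Suppose that $u=u_\pm+E(x-R_\pm)^1$ in the two mouths, and let $\theta$ be the angle through which $\Lambda$ turns the $x^1$ direction. Then $Q_\pm=0$ and
\begin{equation*}
\|f^{\rm o}_0\|^2=\frac{\pi^2}2(u_+-u_-)^2,\quad\|f^{\rm e}_1\|^2=\frac{\pi^2}2E^2\cos^2\frac\theta2,\quad\|f^{\rm o}_1\|^2=\frac{\pi^2}2E^2\sin^2\frac\theta2 .
\end{equation*}
With $\alpha=2\pi^2E^2$ and $s=\lambda^{-4}$, Eq.~(\ref{w}) gives
\begin{equation}
w^{\rm D}=\alpha\Big[\frac{\cos^2(\theta/2)}{3+s}-\frac{\sin^2(\theta/2)}{1-s}\Big]-\frac{\pi^2(u_+-u_-)^2}{1-\lambda^{-2}},\qquad w^{\rm N}\le\frac{\alpha}{3(1-s)} .
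\label{dip}
\end{equation}
The field thus favours a wormhole whose mouths are at equal potentials and whose gluing preserves the field direction. The effect is easy to miss in perturbation theory. Indeed, the right side of (\ref{overlap}) has zero average over $\Lambda$, so that for $\lambda^4\ge3$ a single randomly glued wormhole is not favoured in the lowest order.

Let now $\Omega$ be a large cube and $u=Ex^1$ within distance $2$ of it. In this section only, up to statement B, we assume that the vacuum weight is extensive:
\begin{equation}
K^{-N}\le\frac{p(\omega)}{\prod_{i=1}^Ne^{-\sigma}z(X_i)}\le K^N
\label{ext}
\end{equation}
on admissible sets. Here $z$ is positive and continuous, $\int z\,d^4X=1$, $K$ is a constant, and $\sigma\ge0$ is the action of a wormhole. For large $\sigma$ the vacuum gas is rarefied. Put $Y=\int d\omega\,p\,e^V$; the empty set alone gives $Y\ge1$. By (\ref{br}) and (\ref{dip}), sets of $N$ wormholes contribute to $Y$ at most
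\begin{equation}
\frac1{N!}\Big(K|\Omega|\,e^{-\sigma+\alpha/[3(1-s)]}\Big)^N .
\label{Nw}
\end{equation}

Fix $0<\eta<1$. If $\alpha\le3(1-s)(1-\eta)\sigma$, then (\ref{Nw}) is at most $b^N/N!$ with $b=K|\Omega|e^{-\eta\sigma}$. Hence $P_J(N\ge3b)\le\sum_{N\ge3b}(e/3)^N$, which vanishes as $|\Omega|\to\infty$.

Suppose instead that $\alpha\ge(3+s)(1+\eta)\sigma$. Take a cubic lattice of spacing $2\lambda+1$ in $\Omega$ and pair neighbouring sites along $x^2$. This gives $N_*$ wormholes, with $c_1|\Omega|\le N_*\le|\Omega|$. Allow each centre to move by at most $\delta$, and take $\theta\le\delta$. For small $\delta=\delta(\lambda,\eta)$ all these sets are admissible, and (\ref{dip}) gives
\begin{equation*}
w^{\rm D}\ge\frac{(1+\eta/2)\,\alpha}{(1+\eta)(3+s)}\ge\sigma+c_2\alpha,\qquad c_2=\frac{\eta}{2(1+\eta)(3+s)} .
\end{equation*}
Therefore $Y\ge\exp[(c_1c_2\alpha-c_3)|\Omega|]$, where $c_3$ does not depend on $\sigma$, $E$ or $\Omega$. By (\ref{Nw}), all sets with $N\le\nu|\Omega|$ together contribute at most $\exp\{(K+\nu\alpha/[3(1-s)])|\Omega|\}$. Choosing $\nu=\frac32(1-s)c_1c_2$ we find
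\begin{equation*}
P_J(N\le\nu|\Omega|)\le\exp\big[-\big(\tfrac12c_1c_2\alpha-c_3-K\big)|\Omega|\big].
\end{equation*}
This proves the following statement.

\medskip\noindent\textbf{B.} \emph{Assume (\ref{ext}) and fix $0<\eta<1$. There is $\nu=\nu(\lambda,\eta)>0$ such that, for all sufficiently large $\sigma$ and with probability tending to unity as $|\Omega|\to\infty$,}
\begin{align*}
N/|\Omega|&<3Ke^{-\eta\sigma}&&\text{if}\quad2\pi^2E^2\le3(1-s)(1-\eta)\sigma,\\
N/|\Omega|&>\nu&&\text{if}\quad2\pi^2E^2\ge(3+s)(1+\eta)\sigma .
\end{align*}

The density therefore passes from an exponentially small value to one bounded below independently of $\sigma$. The threshold is $2\pi^2a^4E^2\simeq3\sigma$; for $\lambda=3$ the two bounds on it differ by less than two percent.

\section{Generation of a prescribed set of wormholes}

We begin with an explicit example. Let $\lambda\ge3$, and take two interior points $A$, $B$ of $\Omega$ with $|A-B|\ge2\lambda+1$. Denote by $\mathcal L$ the event that some wormhole has one centre at distance less than $3$ from $A$ and the other at distance less than $3$ from $B$. Put
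\begin{equation}
u=E\,\chi(x-A)(x-A)^1+E\,\chi(x-B)(x-B)^1,
\label{ex}
\end{equation}
where $\chi(y)$ is smooth, equals $1$ for $|y|\le3/2$ and vanishes for $|y|\ge2$. At most one mouth enters each of the two field regions, and no mouth enters both. Outside $\mathcal L$ every wormhole has $f_+=0$ or $f_-=0$, so that $V\le0$ by (\ref{overlap}).

Let $\mathcal G$ be the event that some wormhole has $|R_+-A|\le1/8$, $|R_--B|\le1/8$ and $\theta\le2/5$. All other wormholes then lie outside the field, and (\ref{dip}) gives
\begin{equation*}
V\ge\pi^2E^2\Big[2\Big(\frac{24/25}{3+1/81}-\frac{1/25}{80/81}\Big)-\frac9{128}\Big]\ge4E^2 .
\end{equation*}
By (\ref{gap}), $P_J(\mathcal L)\ge1-e^{-4E^2}/P_0(\mathcal G)$. Two identical sources thus become joined by a wormhole, however far apart they are.

Consider now any $\lambda>1$ and any finite target set $\omega^*$ whose centres lie in the interior of $\Omega$ and are more than $2\lambda$ apart. Let $\mathcal U_\delta$ be the event that, for each $\xi^*\in\omega^*$, the gas contains a wormhole whose parameters are within $\delta$ of those of $\xi^*$. Clearly $P_0(\mathcal U_\delta)>0$. Guided by (\ref{short}), we shall put on the target mouths short-wave patterns which agree under the target gluings and have almost no other overlaps.

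\emph{One pattern.} Fix $n_0\in S^3$ and $0<\epsilon<1$. Choose a smooth function $\phi_k$ on $S^3$, supported within $\epsilon/4$ of $n_0$, orthogonal to all harmonics with $l<k$, and normalized by $(\phi_k,T\phi_k)=1$. Then $\|\phi_k\|^2\le1/k$. Its harmonic extension to both sides of the sphere is
\begin{equation}
U_k(x)=\frac1{2\pi^2}\int_{S^3}\frac{\big|1-|x|^2\big|}{|x-n|^4}\phi_k(n)\,dn .
\label{poisson}
\end{equation}
It is a Lipschitz function, and $\frac12\int|\nabla U_k|^2=1+\|\phi_k\|^2$. For $|x-n_0|\ge\epsilon/2$, Eq.~(\ref{poisson}) bounds $|U_k|$ and $|\nabla U_k|$ by $C_\epsilon\|\phi_k\|(1+|x|)^{-2}$ and $C_\epsilon\|\phi_k\|(1+|x|)^{-3}$ respectively.

Let $v_k$ be the product of $U_k$ and a fixed smooth cutoff, which equals $1$ for $|x-n_0|\le\epsilon/2$ and vanishes for $|x-n_0|\ge\epsilon$. Its trace on $S^3$ is $\phi_k$, and as $k\to\infty$
\begin{equation}
\int|\nabla(v_k-U_k)|^2\to0,\qquad\frac12\int|\nabla v_k|^2\to1,\qquad\sup_{\mathcal B}\oint_{\partial\mathcal B}v_k^2\to0,
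\label{lim}
\end{equation}
where $\mathcal B$ runs over all unit balls. To get the last limit, note that the angular $L^2$ norm of $U_k$ at each radius is at most $\|\phi_k\|$, so that $\int v_k^2\,d^4x\to0$. The divergence theorem then gives $\oint_{\partial\mathcal B}v_k^2\le4\int v_k^2+2\int|v_k||\nabla v_k|\to0$.

Formula (\ref{poisson}) also shows that away from the diagonal $T$ has the kernel $-\pi^{-2}|n-n'|^{-4}$. Hence
\begin{equation}
|(f,Tg)|\le C_\epsilon\|f\|\,\|g\|\quad\text{if the supports of $f$ and $g$ are at least $\epsilon$ apart.}
\label{far}
\end{equation}

\emph{The field.} Choose five affinely independent points $n_q\in S^3$ with mutual distances less than $\lambda-1$. We call a pair $j=(\xi^*,q)$ a marker; there are $m=5|\omega^*|$ of them. A marker defines two points $A_j=R^*_++\Lambda^*n_q$ and $B_j=R^*_-+n_q$, which are identified in the target. Take $\epsilon<(\lambda-1)/2$ so small that the closed $\epsilon$-balls around these $2m$ points are disjoint. The five such balls attached to one target mouth form a set of diameter less than $2(\lambda-1)$. In any admissible configuration at most one mouth meets this set.

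We say that a wormhole serves the marker $j$ if, with a suitable labelling of its mouths, there are $n,n'\in S^3$ such that
\begin{equation*}
|n-n'|\le\epsilon,\qquad|R_++\Lambda n-A_j|\le\epsilon,\qquad|R_-+n'-B_j|\le\epsilon .
\end{equation*}
If all five markers of $\xi^*$ are served, they are served by the same wormhole with the same labelling. For small $\epsilon$ this wormhole is within $\delta$ of $\xi^*$. Otherwise, letting $\epsilon\to0$, we would find by compactness a wormhole $\xi\ne\xi^*$ and unit vectors $n'_q$ with
\begin{equation*}
R_-+n'_q=R^*_-+n_q,\qquad R_++\Lambda n'_q=R^*_++\Lambda^*n_q .
\end{equation*}
Five affinely independent points lie on only one sphere, so $R_-=R_-^*$ and $n'_q=n_q$. The second relation then forces $\xi=\xi^*$, a contradiction. We fix $\epsilon$ accordingly. Outside $\mathcal U_\delta$ at least one marker is then not served.

For each marker take the pattern $v_{k_j}$ with $n_0=n_q$ and put
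\begin{equation}
u_j(x)=v_{k_j}(x-R^*_-)+v_{k_j}\big((\Lambda^*)^{-1}(x-R^*_+)\big),\qquad u=\sum_{j=1}^mu_j .
\end{equation}
Let $f^{(j)}$ denote the trace of $u_j$ on an arbitrary unit sphere, arbitrarily rotated. Given $0<\eta<1$, we choose $k_1,k_2,\dots$ in turn so large that $\int|\nabla(v_{k_j}-U_{k_j})|^2\le\eta^2$, $\frac12\int|\nabla v_{k_j}|^2\le1+\eta$ and
\begin{equation}
\|f^{(j)}\|\le\eta,\qquad|(f^{(j)},Tf^{(j')})|\le\eta\quad(j'<j).
\label{orth}
\end{equation}
In the last condition the two traces may be taken on different spheres. It can be met because the functions $u_{j'}$ already chosen are Lipschitz, so that $\|Tf^{(j')}\|\le\|\nabla_{S^3}f^{(j')}\|$ is uniformly bounded, while $\|f^{(j)}\|\to0$ uniformly by (\ref{lim}). Below, the constants in $O(\eta)$ depend only on $m$, $\lambda$ and $\epsilon$. Note that $S=2m+O(\eta)$.

\emph{Upper bound.} At most $2m$ mouths meet the support of $u$. Hence (\ref{br}), (\ref{short}) and (\ref{orth}) give, for every admissible $\omega$,
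\begin{equation*}
V(\omega)\le\sum_{j=1}^m\sum_{\xi\in\omega}2\big(f^{(j)}_+,Tf^{(j)}_-\big)+O(\eta).
\end{equation*}
For a given $j$ a wormhole contributes only if one of its mouths meets the ball around $A_j$ and the other meets the ball around $B_j$. There is at most one such wormhole, and each of its traces $f^{(j)}_\pm$ comes from a single pattern. By (\ref{trace}) and the Cauchy--Schwarz inequality its contribution is at most $2+2\eta$. If it does not serve $j$, the contribution is $O(\eta)$ by (\ref{far}). Thus
\begin{equation}
V\le2(m-1)+O(\eta)\qquad\text{outside }\mathcal U_\delta .
\label{up}
\end{equation}

\emph{Lower bound.} On a target wormhole $f_+=f_-$ is the sum of its five functions $\phi_{k_j}$. Also $Q_\pm=O(\eta)$, since the harmonic extension of each $\phi_{k_j}$ is $U_{k_j}$. Then (\ref{short}) and (\ref{orth}) give $w^{\rm D}(\xi^*)\ge10-O(\eta)$. The function $w^{\rm D}(\xi)$ is continuous, because motions act continuously on $u$ in the Sobolev space $H^1$. So the same bound holds within some distance $\delta'<\epsilon$ of $\xi^*$. On $\mathcal U_{\delta'}$ each $\epsilon$-ball meets one of these nearby mouths and therefore no other. All remaining wormholes have $w^{\rm D}=0$, and
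\begin{equation}
V\ge2m-O(\eta)\qquad\text{on }\mathcal U_{\delta'} .
\label{low}
\end{equation}

\emph{Smoothing.} By (\ref{double}), $W(\omega)$ is a nonnegative quadratic form in $u$, bounded by $(1+\kappa)S$. A change of $u$ by $O(\eta)$ in the norm $(\int|\nabla u|^2)^{1/2}$ therefore changes $V$ by $O(\eta)$, uniformly in $\omega$. We replace each $v_{k_j}$ by $U_{k_j}$, dilated by a factor $1+\epsilon'$ and mollified on the scale $\epsilon'/2$. For small $\epsilon'$ the bounds (\ref{up}) and (\ref{low}) survive. The source $J=-\Delta u$ is now smooth and is supported in thin shells just outside the target mouths. After reducing $\delta'$, no mouth touches it on $\mathcal U_{\delta'}$, so the argument also applies when overlaps are forbidden.

For small $\eta$ the gap between (\ref{low}) and (\ref{up}) exceeds unity. Since $V$ is quadratic in the source, (\ref{gap}) gives our main result.

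\medskip\noindent\textbf{C.} \emph{For any $\lambda>1$, any target $\omega^*$ as above and any $\delta>0$, there are a smooth compactly supported source $J$ and a number $\delta'>0$ such that, for every vacuum weight $p$ and every real $t$,}
\begin{equation}
P_{tJ}(\mathcal U_\delta)\ge1-\frac{e^{-t^2}}{P_0(\mathcal U_{\delta'})}.
\end{equation}

It remains to find the cost of a link. Let $\lambda^4\ge3$, and let $\mathcal L$ be the event defined at the start of this section. Denote by $\Xi$ the set of wormholes which realize it. We consider a family of vacua and of points $A,B$, at distance at least $1$ from the boundary of $\Omega$, with two properties:

(i) $\gamma_0(\xi|\omega)=e^{-\Sigma+O(1)}$ for $\xi\in\Xi$ and admissible $\omega\cup\xi$, uniformly, where $\Sigma\to\infty$;

(ii) the vacuum probability that no centre lies within $2\lambda+1$ of $A$ or $B$ is bounded away from zero.

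Integrating $\rho_0=\langle\gamma_0\rangle_0$, we get $p_0\equiv P_0(\mathcal L)=e^{-\Sigma+O(1)}$. In the same way $P_0(\mathcal U_{\delta'})\ge c(\delta')e^{-\Sigma}$ for a target with centres $A$ and $B$.

Since now $\kappa=1$, inequality (\ref{double}) gives, for any source,
\begin{equation*}
W(\omega\cup\xi)-W(\omega)\le\tfrac12W(\omega\cup\xi)\le S .
\end{equation*}
Hence $\gamma_J\le e^S\gamma_0$ and
\begin{equation}
P_J(\mathcal L)\le\int_\Xi\rho_J\,d\xi\le e^{S-\Sigma+O(1)} .
\label{nec}
\end{equation}

Conversely, repeat the above construction for one wormhole with centres $A,B$, keeping a single marker ($m=1$). Outside $\mathcal L$ this marker is not served, so $V\le O(\eta)$. On $\mathcal U_{\delta'}$ we have $V\ge2-O(\eta)$, while $S=2+O(\eta)$. The pattern and $\delta'$ do not depend on $A$, $B$ or the vacuum. After rescaling the source to an arbitrary action $S$, (\ref{gap}) gives
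\begin{equation}
1-P_J(\mathcal L)\le c(\delta')^{-1}e^{\Sigma-(1-O(\eta))S} .
\label{suf}
\end{equation}
As $\eta$ is arbitrary, the bounds (\ref{nec}) and (\ref{suf}) match.

\medskip\noindent\textbf{D.} \emph{Let $\lambda^4\ge3$ and assume (i) and (ii). The infimum of the action $S$ over all real sources with $P_J(\mathcal L)\ge1/2$ is}
\begin{equation}
S_{\min}=(1+o(1))\ln(1/p_0)\qquad(p_0\to0).
\end{equation}

\section{Conclusion}

The obstruction of Ref.~\cite{SK14} is exact for monopole scattering and absent in the full model. The reason is visible in (\ref{w}). The monopole responds only to the difference of the potentials at the two mouths, and always with a loss. The higher multipoles also respond to the common part of the two fields, and this gives a gain. A source can therefore select the positions and the gluing of the wormholes that appear, and the action it needs is only the logarithm of their vacuum rarity.

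As an example, take a hard-core gas with the weight $\prod_ie^{-\sigma}z(X_i)$, where $z$ is integrable and falls as $|X|^{-\beta}$. Condition (i) holds with $\Sigma=\sigma+\beta\ln|A-B|$. Condition (ii) holds because the total one-wormhole weight near $A$ and $B$ is bounded and deleting wormholes preserves admissibility. The cost of a link then grows only logarithmically with its length.

These are statements about a Euclidean model with throats of zero length and one radius, in which the scalar field does not act back on the metric. The fields are strong, of order $\sqrt\sigma/a^2$. If $\sigma\sim a^2/\ell_{pl}^2$, their back reaction is not small. The sources in statements C and D also have structure finer than the throat, although the homogeneous field and the example (\ref{ex}) do not. We have not shown that the generated wormholes continue to a traversable Lorentzian geometry, and this question remains open.

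\begin{thebibliography}{99}
\bibitem{Vis} M. Visser, \emph{Lorentzian Wormholes} (AIP, New York, 1995).
\bibitem{Ger} R. P. Geroch, J. Math. Phys. \textbf{8}, 782 (1967).
\bibitem{foam} J. A. Wheeler, in \emph{Relativity, Groups and Topology} (Gordon and Breach, New York, 1964); S. W. Hawking, Nucl. Phys. B \textbf{144}, 349 (1978).
\bibitem{KS12} A. A. Kirillov and E. P. Savelova, \emph{Artificial wormhole}, arXiv:1204.0351.
\bibitem{SK14} E. P. Savelova and A. A. Kirillov, \emph{On the possibility of the generation of an artificial wormhole}, arXiv:1405.3171.
\bibitem{KS15} A. A. Kirillov and E. P. Savelova, Gen. Relativ. Gravit. \textbf{47}, 97 (2015), arXiv:1405.5074.
\bibitem{KS22} A. A. Kirillov and E. P. Savelova, \emph{On possible origin of an artificial wormhole}, Universe \textbf{8}, 428 (2022).
\bibitem{KS24} A. A. Kirillov and E. P. Savelova, \emph{On properties of the distribution of virtual wormholes in a vacuum}, arXiv:2401.01815.
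\bibitem{MS} D. Marolf and J. E. Santos, \emph{AdS Euclidean wormholes}, arXiv:2101.08875.
\bibitem{Leu} P. Leung, \emph{Holographic RG flows and wormholes from sinusoidal scalars}, arXiv:2608.06465.
\bibitem{Kra} S. Krasnikov, \emph{Electrostatic interaction of a pointlike charge with a wormhole}, arXiv:0802.1358; H. Alshal and T. Curtright, \emph{Grounded hyperspheres as squashed wormholes}, arXiv:1806.03762.
\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. I (Interscience, New York, 1953).
\bibitem{AP} C. Ann\'e and O. Post, \emph{Manifolds with many small wormholes: norm resolvent and spectral convergence}, arXiv:2501.14368.
\bibitem{Buc} S. Buchholz, \emph{Phase transitions for a class of gradient fields}, arXiv:1909.03021.
\bibitem{Sel} M. Sellke, \emph{Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality}, arXiv:2402.18737.
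\bibitem{GK} H.-O. Georgii and T. K\"uneth, \emph{Stochastic comparison of point random fields}, J. Appl. Probab. \textbf{34}, 868 (1997).
\end{thebibliography}

\end{document}
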